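\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Xalg}{X^{\mathrm{alg}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1\rVert}

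\title[Duals as Calkin algebras: a short proof]
{Duals of separable Banach spaces as Calkin algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Shen showed that, for every separable real or complex Banach space $V$, the algebra
\[
\begin{pmatrix}\K&0\\ V^*&\K\end{pmatrix}
\]
is the Calkin algebra of a separable Banach space, with radical isometric to $V^*$. We give a short, self-contained proof. A single inequality, proved by concavity, replaces the auxiliary mixed Tsirelson space, the basic inequality and the stopping trees. The construction is a plain enumeration, and the coefficient of an operator is found as a cluster point. The same argument proves the inverse-limit realization theorem of Liu and Shen and, in the scalar case, the scalar-plus-compact theorem of Argyros and Haydon.
\end{abstract}

\maketitle
\tableofcontents

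\section{Introduction}

Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $\N_+=\{1,2,\dots\}$. The Calkin algebra of a Banach space $Z$ over $\K$ is
\[ \Cal(Z)=\Bcal(Z)/\Kcal(Z), \]
the bounded operators modulo the compact ones. The class of an operator $S$ is written $[S]$. For a Banach space $V$, let $\Af_V$ be the lower triangular algebra $\K\oplus V^*\oplus\K$, with product
\[ (\lambda,v,\mu)(\lambda',v',\mu')=(\lambda\lambda',\ \lambda'v+\mu v',\ \mu\mu'). \]
Our purpose is to give a short proof of the following results of Liu and Shen \cite[Theorems 1.1, 1.3 and 1.4]{LS1}.

\begin{theorem}[Dual as Calkin algebra]\label{thm:dual}
Let $V\neq\{0\}$ be a separable Banach space. Under a suitable equivalent norm and a suitable unital product, $V^*$ is a Banach algebra isomorphic to $\Cal(Z)$ for some separable Banach space $Z$.
\end{theorem}

\begin{theorem}[Triangular realization]\label{thm:tri}
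Let $V$ be a separable Banach space. There are separable infinite-dimensional Banach spaces $X_0,X_1$ and a linear contraction $v\mapsto T_v$ from $V^*$ to $\Bcal(X_0,X_1)$ such that
\begin{align*}
\Cal(X_i)&=\K[\Id_{X_i}]\qquad(i=0,1),\\
\Bcal(X_1,X_0)&=\Kcal(X_1,X_0),\\
\Bcal(X_0,X_1)/\Kcal(X_0,X_1)&=\{[T_v]:v\in V^*\},
\end{align*}
and $\norm{[T_v]}=\norm v$ for all $v$. The Calkin algebra of $X_V=(X_0\oplus X_1)_{\ell_\infty}$ is isomorphic to $\Af_V$ as a Banach algebra. Its Jacobson radical has square zero and is isometric to $V^*$.
\end{theorem}

An operator is \emph{inessential} if its class belongs to the radical of the Calkin algebra.

\begin{theorem}[Universal ideal quotients]\label{thm:ideal}
For some separable Banach space $Z$, the closed ideals of $\Bcal(Z)$ lying between the compact and the inessential operators form a lattice isomorphic to the lattice of closed subspaces of $\ell_\infty$. Every separable Banach space is isometric to $\mathcal J/\Kcal(Z)$ for one of these ideals $\mathcal J$.
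\end{theorem}

All three follow quickly from a statement about one algebra acting on one space.

\begin{theorem}[Module realization]\label{thm:main}
Let $A$ be a Banach algebra with a unit of norm one. Suppose that $\{0\}\neq E_1\subseteq E_2\subseteq\cdots$ are finite-dimensional subspaces of $A^*$, with union $E$, such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item each $\mathfrak J_n=\{a\in A:u(a)=0\text{ for all }u\in E_n\}$ is a two-sided ideal;
\item the evaluation map $A\to E^*$ is a surjective isometry.
\end{enumerate}
Then there are a separable Banach space $X$ and a contractive unital homomorphism $a\mapsto M_a$ from $A$ to $\Bcal(X)$ such that $a\mapsto[M_a]$ is an isometry of $A$ onto $\Cal(X)$.
\end{theorem}

This statement is also due to Liu and Shen: it is the predual form of the main theorem of their companion paper \cite{LS2}. What is new here is the proof. It assumes no result from \cite{LS1}, \cite{LS2} or \cite{AH}, and uses nothing deeper than the Hahn--Banach theorem and H\"older's inequality.

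\subsection{The Argyros--Haydon construction and related work}

Bourgain and Delbaen \cite{BD} built subspaces of $\ell_\infty$ by extending vectors one coordinate at a time. Argyros and Haydon \cite{AH} joined this scheme to the weighted averages of Schlumprecht \cite{Sch} and the coding of Maurey and Rosenthal \cite{MR} and Gowers and Maurey \cite{GM}. They obtained a space with Calkin algebra $\K$. We keep the skeleton of their argument: weighted chains, the evaluation analysis, the splitting of a vector by local weight, and two layers of averaging with a coded outer layer.

Later realizations include the truncated polynomial algebras of Tarbard \cite{Tar}, the algebras $C(K)$, $K$ compact metric, of Motakis \cite{Mot}, and the reflexive algebras of Motakis and Pelczar-Barwacz \cite{MP}. Kania and Laustsen \cite{KL} realized $\Af_V$ for $V=\K$. Vector-valued Bourgain--Delbaen spaces appear in the work of Zisimopoulou \cite{Zis}.

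The closest works are \cite{LS1} and \cite{LS2}. From \cite{LS1} we take the finite-dimensional fibres, the idea of meeting one requirement at each step, and the probes, including their use to cancel the action of a functional on an orbit. A single space carrying a module structure is used in \cite{LS2}, and it makes a separate treatment of the four corners unnecessary. Both papers rely on an oracle recursion, a basic inequality, root perturbations, and a comparison of pairs of probes. None of these is needed below.

Estimating a sum of blocks by concavity is an old idea, found in \cite{Sch} and \cite{GM}. The power function we use reflects Bellenot's observation \cite{Bel} that Tsirelson-type norms with a bounded number of pieces behave like $\ell_p$-norms; compare \cite{Hay} for the original Bourgain--Delbaen space. We have not seen this idea used in place of the basic inequality in a space of Argyros--Haydon type.

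\subsection{Outline}

Section~\ref{sec:pre} reduces Theorem~\ref{thm:tri} to Theorem~\ref{thm:main}. Part~I constructs $X$, and Part~II determines its operators. Three points account for the brevity of the proof.
\begin{enumerate}
\item There is only one averaging inequality, Lemma~\ref{lem:avg}. It says that nodes of low level cannot spoil a bound which holds at the high levels. It handles both the inner and the outer average.
\item A functional is required to annihilate an orbit only in the limit. Vectors therefore need not be rational and are never corrected, and the code of a node can be twice its index. One selection lemma, Lemma~\ref{lem:chain}, produces both the inner and the outer chains.
\item The element of $A$ attached to an operator is an arbitrary cluster point of its values on the probes. No compatibility of local coefficients has to be proved.
\end{enumerate}

\section{Preliminaries and four-corner reduction}\label{sec:pre}

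\subsection{Fibres and packets}

Let $A$ and $(E_n)$ be as in Theorem~\ref{thm:main}. The formula $(au)(c)=u(ca)$ makes $A^*$ a left $A$-module with $\norm{au}\le\norm a\norm u$. Since $E_n$ is finite dimensional, it equals $\mathfrak J_n^\perp$. By (F1), $E_n$ is a submodule and $\mathfrak J_nE_n=\{0\}$.

Let $\Pi=\prod_{\gamma\ge1}E_\gamma$, with the coordinatewise action of $A$, and put $\norm x=\sup_\gamma\norm{x(\gamma)}\in[0,\infty]$ for $x\in\Pi$. A \emph{packet supported in $[1,n]$} is a functional on $\Pi$ of the form
\[ b(x)=\sum_{\gamma\le n}\varphi_\gamma(x(\gamma)),\qquad \varphi_\gamma\in E_\gamma^*,\qquad \norm b:=\sum_{\gamma\le n}\norm{\varphi_\gamma}\le1. \]
An example is $e_\gamma^*(x)=x(\gamma)(1)$. The packets norm $\Pi$. Fix a countable set $\Qcal$ of packets which is dense in the set of all packets and contains every $e_\gamma^*$.

For such a $b$ and $x\in\Pi$, define $\hat b(x)\in A^*$ by
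\[ \hat b(x)(a)=b(ax)\qquad(a\in A). \]
Thus $\hat b(x)$ records the values of $b$ on the orbit of $x$. It vanishes on $\mathfrak J_n$, so it lies in $E_n$. It is linear in $b$ and in $x$, and the definitions give
\begin{equation}\label{eq:hat}
\begin{gathered}
\hat b(ax)=a\hat b(x),\qquad \hat b(x)(1)=b(x),\qquad \hat e_\gamma^*(x)=x(\gamma),\\
\norm{\hat b(x)}\le\norm b\max_{\gamma\le n}\norm{x(\gamma)}.
\end{gathered}
\end{equation}

\subsection{Four-corner reduction}

\begin{proposition}\label{prop:red}
Theorem~\ref{thm:main} implies Theorem~\ref{thm:tri}.
\end{proposition}

\begin{proof}
Give $A=\Af_V$ the norm $\max\{|\lambda|,\norm v+|\mu|\}$. It is submultiplicative, and the unit $(1,0,1)$ has norm one. With this norm $A$ is the dual of $\K\oplus_1(V\oplus_\infty\K)$. Choose increasing finite-dimensional subspaces $V_n\subseteq V$ with dense union, and put $E_n=\K\oplus V_n\oplus\K$. Then (F2) holds. Multiplication on either side by an element of $A$ multiplies $(0,v,0)$ by a scalar. Hence every subspace of
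\[ \mathfrak N=\{(0,v,0):v\in V^*\} \]
is an ideal, and (F1) holds. Since $\mathfrak N^2=\{0\}$ and $A/\mathfrak N=\K\oplus\K$, the radical of $A$ is $\mathfrak N$.

Let $X$ be given by Theorem~\ref{thm:main}. Put $p_0=(1,0,0)$, $p_1=(0,0,1)$ and $X_i=M_{p_i}X$. The $M_{p_i}$ are complementary contractive projections. They are not compact, so each $X_i$ is infinite dimensional. The maps $S\mapsto SM_{p_i}$ and $R\mapsto M_{p_j}R|_{X_i}$ between $\Bcal(X_i,X_j)$ and $\Bcal(X)$ are contractive and preserve compactness, and the second undoes the first. They identify $\Bcal(X_i,X_j)/\Kcal(X_i,X_j)$ isometrically with $[M_{p_j}]\Cal(X)[M_{p_i}]$, and so with $p_jAp_i$. Now
\[ p_iAp_i=\K p_i,\qquad p_0Ap_1=\{0\},\qquad p_1Ap_0=\mathfrak N. \]
This proves the assertions about the corners, with $T_v=M_{(0,v,0)}|_{X_0}$.

Finally, $X_V$ is isomorphic to $X$, so $\Cal(X_V)$ is isomorphic to $A$. The coordinate projections of $X_V$ are contractive. The same two maps therefore identify the radical of $\Cal(X_V)$ isometrically with $\Bcal(X_0,X_1)/\Kcal(X_0,X_1)$, that is, with $V^*$.
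\end{proof}

From now on $A$ and $(E_n)$ are arbitrary as in Theorem~\ref{thm:main}.

\part{The construction}

\section{Bourgain--Delbaen extensions over an algebra}

\subsection{Parameters and nodes}

Put
\begin{equation}\label{eq:par}
m_1=n_1=4,\qquad m_{j+1}=n_j^2,\qquad n_{j+1}=m_{j+1}^{4n_j}.
\end{equation}
Both sequences increase, $m_j\le n_j$, and $m_{j+1}\ge m_j^2$. For $j\ge2$ we have $m_j\ge16$ and $n_j\ge8m_j^2$.

The positive integers, when they index coordinates of $\Pi$, are called \emph{nodes}. Each node $\gamma$ will have a \emph{level} $\lev\gamma\in[1,\gamma]$. It will either be a \emph{root}, or have a \emph{predecessor} $\gamma^-<\gamma$ of the same level and a packet $b_\gamma$ supported in $[1,\gamma)$. Following predecessors back to a root gives the \emph{chain} $\xi_0<\dots<\xi_s=\gamma$ of $\gamma$, and $s$ is the \emph{age} of $\gamma$.

A packet $b\in\Qcal$ is \emph{admissible} for a node $\xi$ if the age of $\xi$ is less than $n_{\lev\xi}$ and either
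\begin{itemize}
\item $\lev\xi$ is even, or
\item $\lev\xi$ is odd and $b=e_\eta^*$ for a node $\eta$ of level $2\xi$.
\end{itemize}

\begin{construction}
Let $(t_\gamma)_{\gamma\ge1}$ list the countable set $\N_+\cup(\N_+\times\Qcal)$, each element infinitely often. Treat the nodes in increasing order.
\begin{enumerate}
\item If $t_\gamma$ is an integer $j\le\gamma$, make $\gamma$ a root of level $j$.
\item If $t_\gamma=(\xi,b)$, where $\xi<\gamma$ and $b$ is supported in $[1,\gamma)$ and admissible for $\xi$, put $\gamma^-=\xi$, $b_\gamma=b$ and $\lev\gamma=\lev\xi$.
\item In every other case make $\gamma$ a root of level $1$.
\end{enumerate}
\end{construction}

The test in (2) involves only nodes below $\gamma$. A node of level $j$ has age at most $n_j$, and the following hold.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item Each level has infinitely many roots.
\item If $b$ is admissible for $\xi$, then $\gamma^-=\xi$ and $b_\gamma=b$ for infinitely many $\gamma$.
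\end{enumerate}

\subsection{The space}

Define linear maps $D_\gamma:\Pi\to E_\gamma$ recursively by
\begin{equation}\label{eq:D}
D_\gamma x=
\begin{cases}
x(\gamma)&\text{if $\gamma$ is a root},\\
x(\gamma)-x(\gamma^-)-m_{\lev\gamma}^{-1}\,\hat b_\gamma(x-P_{\gamma^-}x)&\text{otherwise}.
\end{cases}
\end{equation}
Here $P_nx$ is the element of $\Pi$ with $D_\eta P_nx=D_\eta x$ for $\eta\le n$ and $D_\eta P_nx=0$ for $\eta>n$.

There is no circularity. Inductively, $D_\eta x-x(\eta)$ depends only on the coordinates of $x$ below $\eta$. So the values $D_1x,\dots,D_{\gamma-1}x$ and the coordinates $x(1),\dots,x(\gamma-1)$ determine each other bijectively. Hence the coordinates of $P_{\gamma^-}x$ below $\gamma$, which are all that $\hat b_\gamma$ reads, are already defined and depend only on the coordinates of $x$ below $\gamma$.

It follows that $x\mapsto(D_\gamma x)_\gamma$ is a bijection of $\Pi$. By \eqref{eq:hat} and induction it commutes with the action of $A$, and so does each $P_n$. The vector $P_nx$ agrees with $x$ on $[1,n]$ and depends only on these coordinates. If $x=P_nx$ and $\gamma>n$, the equation $D_\gamma x=0$ reads
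\begin{equation}\label{eq:ext}
x(\gamma)=
\begin{cases}
0&\text{if $\gamma$ is a root},\\
x(\gamma^-)&\text{if }\gamma^-\ge n,\\
x(\gamma^-)+m_{\lev\gamma}^{-1}\,\hat b_\gamma(x-P_{\gamma^-}x)&\text{if }\gamma^-<n.
\end{cases}
\end{equation}

\begin{lemma}[Extension estimate]\label{lem:bd}
For all $x\in\Pi$ and all $n$, $\norm{P_nx}\le2\max_{\eta\le n}\norm{x(\eta)}$.
\end{lemma}

\begin{proof}
We show by induction on $\gamma$, for all $n$ and $x$ at once, that $\norm{(P_nx)(\gamma)}\le2$ if the maximum is at most $1$. This is clear for $\gamma\le n$. For $\gamma>n$, apply \eqref{eq:ext} to $P_nx$. The first two cases are immediate. In the third,
\[ (P_nx)(\gamma)=x(\gamma^-)+m_{\lev\gamma}^{-1}\,\hat b_\gamma(P_nx-P_{\gamma^-}x), \]
which has norm at most $1+(2+2)/4=2$.
\end{proof}

Let $\Xalg=\bigcup_nP_n\Pi$, and let $X$ be its closure in the supremum norm. This is a separable Banach space. The operators $M_ax=ax$ leave $X$ invariant and define a contractive unital homomorphism $A\to\Bcal(X)$.

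On $X$, the projections $P_n$ have finite rank and norm at most $2$, and converge pointwise to the identity. Put $P_0=0$ and $P_J=P_q-P_p$ for an integer interval $J=(p,q]$. Since $D_\gamma x=(x-P_{\gamma-1}x)(\gamma)$, we have for $x\in X$
\begin{equation}\label{eq:bounds}
\norm{P_Jx}\le4\norm x,\qquad \norm{D_\gamma x}\le3\norm x,\qquad \lim_{\gamma\to\infty}\norm{D_\gamma x}=0.
\end{equation}
The \emph{range} $\ran x$ of $x\in\Xalg$ is the least interval containing $\{\gamma:D_\gamma x\ne0\}$. A \emph{block sequence} $x_1<x_2<\cdots$ is a finite or infinite sequence of nonzero vectors of $\Xalg$ with successive ranges.

\subsection{Evaluation analysis and probes}

Let $\gamma$ have level $h$ and chain $\xi_0<\dots<\xi_s$. Sum \eqref{eq:D} along the chain, and note that $\hat b_{\xi_r}(x)=\hat b_{\xi_r}(P_{\xi_r-1}x)$. This gives the \emph{evaluation analysis}
\begin{equation}\label{eq:ea}
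x(\gamma)=\sum_{r=0}^sD_{\xi_r}x+\frac1{m_h}\sum_{r=1}^s\hat b_{\xi_r}\bigl(P_{(\xi_{r-1},\xi_r)}x\bigr),\qquad s\le n_h.
\end{equation}
In particular $x(\gamma)=0$ if $\ran x$ misses $[\xi_0,\xi_s]$, and
\begin{equation}\label{eq:gap}
x(\gamma)=m_h^{-1}\,\hat b_{\xi_r}(x)\qquad\text{if }\ran x\subseteq(\xi_{r-1},\xi_r).
\end{equation}

We measure a vector one level at a time, by
\[ |x|_h=\sup\{\norm{x(\gamma)}:\lev\gamma=h\},\qquad\text{so that}\qquad\norm x=\sup_h|x|_h. \]

\begin{lemma}[Local-weight estimate]\label{lem:loc}
Suppose that $x=P_nx$ and that $x(\gamma)=0$ for every $\gamma\le n$ of level $h$. Then $|x|_h\le3\norm x/m_h$. In particular this bound holds for all $h>n$.
\end{lemma}

\begin{proof}
Use \eqref{eq:ext} and induction on the nodes $\gamma>n$ of level $h$. In the third case $x(\gamma^-)=0$ and $\norm{x-P_{\gamma^-}x}\le3\norm x$. The last assertion holds because $\lev\gamma\le\gamma$.
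\end{proof}

A \emph{probe} is a root of level $1$. For a probe $\gamma$ and $u\in E_\gamma$, let $d_\gamma u$ be the vector $x$ with $D_\gamma x=u$ and $D_\eta x=0$ for $\eta\neq\gamma$. It vanishes below $\gamma$ and equals $u$ at $\gamma$. By \eqref{eq:ea}, each of its coordinates either equals $u$ or has norm at most $\norm x/4$. Together with Lemma~\ref{lem:loc} this gives
\begin{equation}\label{eq:probe}
\norm{d_\gamma u}=\norm u,\qquad |d_\gamma u|_h\le\frac{4\norm u}{m_h}\quad(h\ge1),\qquad e_\gamma^*(M_ad_\gamma u)=u(a).
\end{equation}

\part{Analytic estimates and operator classification}

\section{Rapidly increasing sequences and the averaging inequality}

\subsection{The averaging inequality}

For a block sequence $(x_k)$ and an interval $I$ of indices, write $x_I=\sum_{k\in I}x_k$.

\begin{lemma}[Averaging inequality]\label{lem:avg}
Let $j\ge2$ and $\beta\ge0$, and let $x_1<\dots<x_{n_j}$ have norm at most one. Suppose that
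\[ |x_I|_h\le1+\beta|I|\qquad\text{for all intervals $I$ and all }h\ge j. \]
Then
\[ |x_I|_h\le\frac1{m_h}\Bigl(\beta n_j+\frac{n_j}{m_j^2}\Bigr)\qquad\text{for all intervals $I$ and all }h<j. \]
\end{lemma}

\begin{proof}
Put $N=n_{j-1}$ and $\alpha=1-1/N$. Let $L\ge0$ be least such that
\[ \norm{x_I}\le\beta|I|+L|I|^\alpha\qquad\text{for every interval }I. \]
It is finite because there are finitely many intervals.

Fix a nonempty $I$ and a node $\gamma$ of level $h<j$, with chain $\xi_0<\dots<\xi_s$. Then $s\le N$. At most $s+1\le2N$ of the ranges $\ran x_k$ contain a node of the chain, and each such $x_k$ contributes at most $1$ to $\norm{x_I(\gamma)}$. Every other $x_k$ either vanishes at $\gamma$ or has its range inside some $(\xi_{r-1},\xi_r)$. The $k\in I$ with $\ran x_k\subseteq(\xi_{r-1},\xi_r)$ form an interval $I_r$, and these intervals are disjoint. By H\"older's inequality,
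\[ \sum_{r=1}^s|I_r|^\alpha\le N^{1/N}|I|^\alpha\le2|I|^\alpha. \]
Hence \eqref{eq:gap} gives
\begin{equation}\label{eq:self}
\norm{x_I(\gamma)}\le2N+\frac1{m_h}\sum_{r=1}^s\norm{x_{I_r}}\le2N+\frac{\beta|I|+2L|I|^\alpha}{m_h}.
\end{equation}
Since $m_h\ge4$, the right side is at most $\beta|I|+(2N+L/2)|I|^\alpha$. By hypothesis the same bound holds at nodes of level at least $j$. The minimality of $L$ gives $L\le2N+L/2$, so $L\le4N$.

Insert this in \eqref{eq:self} and use $m_h\le N$. For $h<j$ we get
\[ m_h|x_I|_h\le\beta n_j+10N^2n_j^\alpha. \]
By \eqref{eq:par}, $N^2=m_j\ge16$ and $n_j^\alpha=n_j/m_j^4$. The last term is therefore at most $n_j/m_j^2$.
\end{proof}

\subsection{Special averages}

\begin{definition}
A block sequence $(x_k)$ in the unit ball of $X$ is a \emph{rapidly increasing sequence} (RIS) if, for each $h$, the inequality $|x_k|_h\le1/m_h$ fails for at most one $k$. For $j\ge2$, a \emph{$j$-average} is a vector
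\[ y=\frac{m_j}{n_j}\sum_{k=1}^{n_j}x_k,\qquad\text{where }(x_k)_{k=1}^{n_j}\text{ is a RIS}. \]
\end{definition}

\begin{corollary}[Bounds for special averages]\label{cor:avg}
Let $y$ be a $j$-average. For every node $\gamma$, every interval $J$ and every $h\ne j$,
\[ \norm y\le2,\qquad\norm{D_\gamma y}\le\frac1{m_j},\qquad|P_Jy|_h\le\frac3{m_{\min\{h,j\}}}. \]
\end{corollary}

\begin{proof}
The RIS condition gives $|x_I|_h\le1+|I|/m_h$ for all $h$. Use this for $h\ge j$, and Lemma~\ref{lem:avg} with $\beta=1/m_j$ for $h<j$. We obtain
\[
\frac{m_j}{n_j}|x_I|_h\le
\begin{cases}
2/m_h&\text{if }h<j,\\
m_j/n_j+1\le2&\text{if }h=j,\\
m_j/n_j+m_j/m_h\le2/m_j&\text{if }h>j.
\end{cases}
\]
Thus $\norm y\le2$. The vector $P_J\sum_kx_k$ is the sum of some $x_I$ and at most two terms $P_Jx_k$. By \eqref{eq:bounds}, these terms add at most $8m_j/n_j\le1/m_j$ to $|P_Jy|_h$, which proves the third bound. At most one $D_\gamma x_k$ is nonzero, so $\norm{D_\gamma y}\le3m_j/n_j\le1/m_j$.
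\end{proof}

\subsection{Flat sequences and a compactness test}

We also need an asymptotic form of the RIS condition.

\begin{definition}
A bounded sequence $(x_k)$ in $\Xalg$ is \emph{flat} if, for each $n$, $P_nx_k=0$ for all large $k$, and
\[ \sup_h\Bigl(m_h\limsup_{k\to\infty}|x_k|_h\Bigr)<\infty. \]
\end{definition}

Subsequences and sums of flat sequences are flat. By \eqref{eq:probe}, the sequence $(d_{\gamma_k}u_k)$ is flat whenever the probes $\gamma_k$ tend to infinity and the $u_k\in E_{\gamma_k}$ are bounded.

\begin{lemma}\label{lem:flat}
A flat sequence of nonzero vectors has a subsequence which is a positive multiple of a RIS. Every flat sequence is weakly null.
\end{lemma}

\begin{proof}
Rescale so that $\norm{x_k}\le1/3$ and $\limsup_k|x_k|_h<1/m_h$ for every $h$. The sets $H_k=\{h:|x_k|_h>1/m_h\}$ are finite by Lemma~\ref{lem:loc}, and each $h$ lies in only finitely many of them. We can therefore choose a subsequence with successive ranges and pairwise disjoint sets $H_k$. It is a RIS.

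If a flat sequence were not weakly null, we would get an infinite RIS $(x_k)$ and $f\in X^*$ with $\re f(x_k)\ge1$ for all $k$. By Corollary~\ref{cor:avg}, the mean of its first $n_j$ terms has norm at most $2/m_j$. This is impossible for large $j$.
\end{proof}

\begin{proposition}[Compactness test]\label{prop:cpt}
If $R\in\Bcal(X)$ and $\norm{Rx_k}\to0$ for every flat sequence $(x_k)$, then $R$ is compact.
\end{proposition}

\begin{proof}
If $R$ is not compact, then $\inf_k\norm{R(\Id-P_k)}>0$. So there are $\varepsilon>0$ and $x_k\in\Xalg$ with $\norm{x_k}\le1$, $P_kx_k=0$ and $\norm{Rx_k}\ge\varepsilon$. Choose $q_k>k$ with $x_k=P_{q_k}x_k$. Given $N$, let $w\in\Pi$ agree with $x_k$ at the nodes of level at most $N$ and vanish elsewhere, and put
\[ y_k^N=P_{q_k}w,\qquad z_k^N=P_{q_k}(x_k-w)=x_k-y_k^N. \]
Both vectors have norm at most $2$ and vanish on $[1,k]$. Lemma~\ref{lem:loc} gives
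\[ |y_k^N|_h\le6/m_h\quad(h>N),\qquad|z_k^N|_h\le6/m_h\quad(h\le N). \]
For fixed $N$ the sequence $(y_k^N)_k$ is thus flat, and $Ry_k^N\to0$. Choose $N_k\to\infty$ so slowly that $Ry_k^{N_k}\to0$. The sequence $(z_k^{N_k})_k$ is also flat, so $Rz_k^{N_k}\to0$. Hence $Rx_k\to0$, a contradiction.
\end{proof}

\section{Chains and dependent sequences}

Fix $S\in\Bcal(X)$. We show that, on flat sequences, a packet which almost vanishes on the orbit of $x$ also almost vanishes at $Sx$.

\subsection{Selecting a chain}

\begin{definition}
Let $\varepsilon>0$. An \emph{$\varepsilon$-witness} is an infinite sequence of pairs $(x_k,b_k)$, where $(x_k)$ is a weakly null block sequence, $b_k\in\Qcal$, and
\[ \norm{\hat b_k(x_k)}\to0,\qquad\re b_k(Sx_k)\ge\varepsilon\quad\text{for all }k. \]
\end{definition}

\begin{lemma}[Chain selection]\label{lem:chain}
Let $\xi_0$ be a root of level $j$ and let $\delta>0$. Suppose that, for each node $\xi$ of level $j$ and age less than $n_j$, we are given an $\varepsilon$-witness $W_\xi$ whose packets are admissible for $\xi$. Then there are a chain $\xi_0<\dots<\xi_{n_j}=\gamma$ and vectors $z_1,\dots,z_{n_j}$ such that, for each $r$, the pair $(z_r,b_{\xi_r})$ is a term of $W_{\xi_{r-1}}$ and
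\[ \ran z_r\subseteq(\xi_{r-1},\xi_r),\qquad\norm{\hat b_{\xi_r}(z_r)}\le\delta,\qquad\re e_\gamma^*(Sz_r)\ge\frac{\varepsilon}{2m_j}. \]
\end{lemma}

\begin{proof}
Put $\theta=\varepsilon/(8m_j)$, and suppose that $\xi_{r-1}$ has been chosen. The operator $P_{\xi_{r-1}}S$ has finite rank, so a sufficiently late term $(z_r,b)$ of $W_{\xi_{r-1}}$ satisfies
\[ \min\ran z_r>\xi_{r-1},\qquad\norm{\hat b(z_r)}\le\delta,\qquad\norm{P_{\xi_{r-1}}Sz_r}\le\theta. \]
By (N2), choose $\xi_r$ with predecessor $\xi_{r-1}$ and packet $b$, so large that $\xi_r>\max\ran z_r$ and $\norm{(\Id-P_{\xi_r-1})Sz_r}\le\theta$.

When the chain is complete, put $w_r=P_{(\xi_{r-1},\xi_r)}Sz_r$. Then $\norm{Sz_r-w_r}\le2\theta$. Evaluating \eqref{eq:gap} at $1\in A$ gives $e_\gamma^*(w_r)=b_{\xi_r}(w_r)/m_j$. Therefore
\[ \re e_\gamma^*(Sz_r)\ge\frac{\varepsilon-2\theta}{m_j}-2\theta\ge\frac{\varepsilon}{2m_j}.\qedhere \]
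\end{proof}

\subsection{The local orbit theorem}

\begin{theorem}[Local orbit estimate]\label{thm:orbit}
Let $(x_k)$ be flat, and let $b_k$ be packets with $\norm{\hat b_k(x_k)}\to0$. Then $b_k(Sx_k)\to0$.
\end{theorem}

\begin{proof}
Suppose not. Pass to a subsequence, multiply the $b_k$ by unimodular scalars, and approximate them by elements of $\Qcal$ with errors tending to zero. By Lemma~\ref{lem:flat}, after a further thinning and rescaling we have, for some $\varepsilon>0$, an $\varepsilon$-witness $W=(x_k,b_k)$ in which $(x_k)$ is a RIS.

\smallskip
\emph{Step 1: the inner chains.} Let $j$ be even. Apply Lemma~\ref{lem:chain} at level $j$, with $W_\xi=W$ for every $\xi$. Call the last node of the resulting chain $\eta$, and put $y=(m_j/n_j)\sum_rz_r$. Then $y$ is a $j$-average, and by \eqref{eq:gap}
\[ \norm{y(\eta)}=\Bigl\lVert\frac1{n_j}\sum_r\hat b_{\xi_r}(z_r)\Bigr\rVert\le\delta,\qquad\re e_\eta^*(Sy)\ge\frac\varepsilon2. \]
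Repeat this with $\delta=1,\frac12,\frac13,\dots$, using (N1) to start each chain beyond the preceding one. The $j$-averages obtained form a block sequence. It is weakly null, since $j$ is fixed and $(x_k)$ is weakly null. So the pairs $(y,e_\eta^*)$ form an $(\varepsilon/2)$-witness $W^j$, in which every $y$ is a $j$-average and every $\eta$ has level $j$.

\smallskip
\emph{Step 2: the outer chain.} Let $q\ge3$ be odd. Apply Lemma~\ref{lem:chain} at level $q$, with $W_\xi=W^{2\xi}$ and $\delta=1/n_q$. We obtain a chain $\xi_0<\dots<\xi_{n_q}$ and vectors $y_r$ with $\ran y_r\subseteq(\xi_{r-1},\xi_r)$ such that $y_r$ is a $j_r$-average, where $j_r=2\xi_{r-1}$. Moreover, with $z=\sum_{r=1}^{n_q}y_r$,
\begin{equation}\label{eq:low}
\norm{\hat b_{\xi_r}(y_r)}\le\frac1{n_q},\qquad\norm{Sz}\ge\frac{\varepsilon n_q}{4m_q}.
\end{equation}
The $j_r$ are distinct. They exceed $q$, because a node of level $q$ is at least $q$. Since $m_{q+1}=n_q^2$, Corollary~\ref{cor:avg} gives, for all nodes $\zeta$ and intervals $J$,
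\begin{equation}\label{eq:off}
\norm{y_r}\le2,\qquad\norm{D_\zeta y_r}\le\frac1{n_q^2},\qquad|P_Jy_r|_h\le\frac3{n_q^2}\quad(h>q,\ h\ne j_r).
\end{equation}

\smallskip
\emph{Step 3: the upper estimate.} We claim that for each node $\gamma$ of level at least $q$,
\begin{equation}\label{eq:claim}
\norm{y_r(\gamma)}\le\frac2{n_q}\qquad\text{for all but at most one }r.
\end{equation}
If $\lev\gamma>q$, this follows from \eqref{eq:off}, since $j_r=\lev\gamma$ for at most one $r$.

Let $\lev\gamma=q$, and let $C$ be the chain of $\gamma$. A node determines its predecessor, so $\{r:\xi_r\in C\}$ is an initial segment of $\{0,\dots,n_q\}$, possibly empty. Thus, for all but at most one $r$, either both of $\xi_{r-1},\xi_r$ lie in $C$ or neither does. If both do, then $y_r(\gamma)=m_q^{-1}\hat b_{\xi_r}(y_r)$ by \eqref{eq:gap}, and \eqref{eq:low} gives the claim. Suppose that neither does. Since $q$ is odd, each packet in the analysis of $\gamma$ is $e_\eta^*$ with $\lev\eta=2\zeta$ for some $\zeta\in C$. This level exceeds $q$ and differs from $j_r=2\xi_{r-1}$. By \eqref{eq:ea} and \eqref{eq:off},
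\[ \norm{y_r(\gamma)}\le\frac{n_q+1}{n_q^2}+\frac{n_q}{m_q}\cdot\frac3{n_q^2}\le\frac2{n_q}. \]
This proves \eqref{eq:claim}.

It follows that $|y_I|_h\le2+2|I|/n_q$ for all intervals $I$ and all $h\ge q$. In particular $|z|_h\le4$ for $h\ge q$. Lemma~\ref{lem:avg} applies to $(y_r/2)$ with $j=q$ and $\beta=1/n_q$, and gives $|z|_h\le\frac12(1+n_q/m_q^2)$ for $h<q$. As $n_q\ge8m_q^2$, we conclude that
\[ \norm z\le\frac{n_q}{m_q^2}. \]
Together with \eqref{eq:low}, this gives $\norm S\ge\varepsilon m_q/4$ for every odd $q\ge3$, which is impossible.
\end{proof}

\section{Operator classification and consequences}

\subsection{Global classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\in\Bcal(X)$. For each probe $\gamma$, the functional $u\mapsto e_\gamma^*(Sd_\gamma u)$ on $E_\gamma$ has norm at most $\norm S$. Since $E$ has a countable spanning set, a diagonal argument gives an infinite set $\Lambda$ of probes along which these functionals converge at every $u\in E$. By (F2), the limit is $u\mapsto u(a)$ for some $a\in A$. Put $R=S-M_a$. By \eqref{eq:probe},
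\begin{equation}\label{eq:lim}
\lim_{\gamma\in\Lambda}e_\gamma^*(Rd_\gamma u)=0\qquad(u\in E).
\end{equation}

We show that $R$ is compact. Let $(x_k)$ be flat. Choose packets $b_k$ with $|b_k(Rx_k)|\ge\frac12\norm{Rx_k}$, and put $u_k=\hat b_k(x_k)\in E$, so that $\norm{u_k}\le\norm{x_k}$. For fixed $k$, the three numbers
\[ b_k(Rd_\gamma u_k),\qquad e_\gamma^*(Rx_k),\qquad e_\gamma^*(Rd_\gamma u_k) \]
tend to zero as $\gamma\to\infty$ in $\Lambda$. The first does so because $(d_\gamma u_k)_\gamma$ is flat, hence weakly null. The second equals $(D_\gamma Rx_k)(1)$, and \eqref{eq:bounds} applies. The third is covered by \eqref{eq:lim}.

Choose $\gamma_k\in\Lambda$, larger than $k$ and beyond both $\ran x_k$ and the support of $b_k$, at which all three have modulus less than $1/k$. Put
\[ x_k'=x_k+d_{\gamma_k}u_k,\qquad b_k'=\tfrac12(b_k-e_{\gamma_k}^*). \]
The sequence $(x_k')$ is flat, and each $b_k'$ is a packet. Since $\hat b_k(d_{\gamma_k}u_k)=0$ and $x_k(\gamma_k)=0$,
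\[ \hat b_k'(x_k')=\tfrac12(u_k-u_k)=0. \]
Theorem~\ref{thm:orbit}, applied to $R$, gives $b_k'(Rx_k')\to0$. But $|2b_k'(Rx_k')-b_k(Rx_k)|<3/k$, so $\norm{Rx_k}\to0$. By Proposition~\ref{prop:cpt}, $R$ is compact. Thus $a\mapsto[M_a]$ maps $A$ onto $\Cal(X)$.

Finally, let $a\in A$, let $K$ be compact, and let $u\in E$ with $\norm u\le1$. As $\gamma\to\infty$ through the probes, $d_\gamma u$ is weakly null, so $\norm{Kd_\gamma u}\to0$. By \eqref{eq:probe},
\[ \norm{M_a+K}\ge\lim_\gamma\bigl|e_\gamma^*((M_a+K)d_\gamma u)\bigr|=|u(a)|. \]
By (F2) we get $\norm{[M_a]}\ge\norm a$. The reverse inequality holds because $\norm{M_a}\le\norm a$.
\end{proof}

By Proposition~\ref{prop:red}, this also proves Theorem~\ref{thm:tri}.

\subsection{Structural consequences}

The remaining deductions are those of \cite{LS1}.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
If $\dim V=1$, take $Z=X_0$ from Theorem~\ref{thm:tri}. Otherwise let $U$ be a closed subspace of codimension two in $V$. Then $V^*$ is isomorphic as a Banach space to $\K\oplus U^*\oplus\K=\Af_U$. Transfer the norm and the product of $\Af_U$ to $V^*$, and take $Z=X_U$.
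\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Take $Z=X_{\ell_1}$. The radical of $\Cal(Z)$ is isometric to $\ell_\infty$, and each of its subspaces is an ideal, as noted in the proof of Proposition~\ref{prop:red}. Taking preimages in $\Bcal(Z)$ is therefore an order isomorphism from the closed subspaces $Y$ of $\ell_\infty$ onto the closed ideals $\mathcal J$ between the compact and the inessential operators. Under it, $\mathcal J/\Kcal(Z)$ is isometric to $Y$. Every separable Banach space embeds isometrically in $\ell_\infty$, by means of a norming sequence of functionals.
\end{proof}

\section{Discussion}

The table shows what takes the place of each part of the original proof.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.54\textwidth}p{0.39\textwidth}@{}}
\toprule
In \cite{LS1} & Here\\
\midrule
Oracle, records, stems, five kinds of requirement & One enumeration; the code $\xi\mapsto2\xi$\\
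Two sorts, mirrors, reverse corner & One module, as in \cite{LS2}\\
Auxiliary space, basic inequality, stopping trees & Lemma~\ref{lem:avg}\\
Certificates, root perturbations, exactification & Lemma~\ref{lem:chain}\\
Synchronization of RISs, comparison of probes & One cluster point\\
\bottomrule
\end{tabular}
\end{center}

Trees are avoided because of the form of Lemma~\ref{lem:avg}. Unfolding a node of low level cuts an interval of blocks into pieces, again and again, and a direct estimate must count all the cuts. A bound of the form $\beta|I|+L|I|^\alpha$ reproduces itself after a single cut, with $L$ replaced by $2N+L/2$. One step of the evaluation analysis is therefore enough.

For $A=E_n=\K$ the map $\hat b$ is $b$ itself. Sections~3--6 then give a complete construction of an infinite-dimensional Banach space on which every operator is a scalar multiple of the identity plus a compact operator. The space of Argyros and Haydon is also hereditarily indecomposable. That property plays no role here, and we do not claim it.

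\end{document}
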